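\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,enumerate,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Asymptotic nilpotency of cellular automata]{Asymptotic nilpotency of cellular automata over linear groups and groups of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
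\subjclass[2020]{37B15, 37B10, 20F65, 20F69, 68Q80}
\keywords{Cellular automaton, nilpotency, nil-rigid group, exact group, linear group, subexponential growth, Lov\'asz local lemma}
\begin{abstract}
Let $G$ be a group and let $A$ be a finite set.
A cellular automaton on $A^G$ is asymptotically nilpotent if all its orbits converge to the same configuration.
Salo asked whether such an automaton is necessarily nilpotent.
We prove that it is whenever every finitely generated subgroup of $G$ is exact and residually of subexponential growth.
This covers all linear groups, all residually finite amenable groups, mapping class groups, and all groups of subexponential growth, including the simple ones.
The result extends to subshifts of finite type in which the finitely supported configurations are dense.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

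Suppose that a cellular automaton eventually erases every cell, after a time which may depend on the cell and on the initial configuration.
The purpose of this paper is to show that, over a large class of groups, it then erases all cells of all configurations after a bounded time.

Nilpotency is the simplest long-term behaviour of a cellular automaton, and it is already undecidable over $\Z$ \cite{AL,Kari}.
Several conditions that look weaker are in fact equivalent to it.
Ceccherini-Silberstein, Coornaert and Phung \cite[Theorems~1.5 and~13.1]{CCP} proved this for pointwise nilpotency and for finiteness of the limit set, on mixing sofic subshifts over any infinite group, and they allow algebraic as well as finite alphabets.
These conditions concern whole configurations.
Asymptotic nilpotency concerns one cell at a time, and all known results about it rely on the structure of the group.
Guillon and Richard \cite{GR} showed that it implies nilpotency over $\Z$.
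Salo \cite{Salo12} proved the same over $\Z^d$ and asked whether it holds over every finitely generated group \cite[Question~1]{Salo12}.
Salo and T\"orm\"a \cite{ST} obtained a positive answer when every finitely generated subgroup is residually finite and has a finite subnormal series with locally virtually abelian quotients.
This includes residually finite solvable groups and groups of polynomial growth.
The general question is restated in \cite{Salo17,ST,Theyssier}.
Salo \cite{Salo19} has also treated automata on regular trees that commute with all automorphisms of the tree.

We need some terminology.
Let $G$ be a group and let $A$ be a finite set.
The set $A^G$ of \emph{configurations} $x\colon G\to A$ carries the product topology and the action $(gx)(h)\coloneqq x(g^{-1}h)$.
Given a finite set $M\subset G$ and $P\subset A^M$, the set
\[
\Sigma=\{x\in A^G : (g^{-1}x)\vert_M\in P \text{ for all } g\in G\}
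\]
is a \emph{subshift of finite type} with \emph{defining memory set} $M$.
A map $\tau\colon\Sigma\to\Sigma$ is a \emph{cellular automaton} if there are a finite \emph{memory set} $S\subset G$ and a \emph{local defining map} $\mu\colon A^S\to A$ such that $\tau(x)(g)=\mu((g^{-1}x)\vert_S)$ for all $x\in\Sigma$ and $g\in G$.

The automaton $\tau$ is \emph{nilpotent} if some iterate $\tau^n$ is a constant map.
It is \emph{asymptotically nilpotent} if there is $x_0\in\Sigma$ such that $\tau^n(x)\to x_0$ for all $x\in\Sigma$.
In that case $x_0$ is fixed by $G$ and by $\tau$, so it is a constant configuration, which we write $0^G$.
Thus every cell is nonzero only finitely many times along every orbit.
Following \cite{ST}, we call $G$ \emph{nil-rigid} if, for every finite set $A$, every asymptotically nilpotent cellular automaton $A^G\to A^G$ is nilpotent.

A finitely generated group is \emph{exact} if it has Yu's property~A (see Section~\ref{s:exact}).
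It is \emph{residually of subexponential growth} if every nontrivial element has a nontrivial image in some quotient of subexponential growth.
The latter condition holds for residually finite groups and for groups of subexponential growth.
Our main result is the following.

\begin{theorem}\label{t:main}
Let $G$ be a group whose finitely generated subgroups are all exact and residually of subexponential growth.
Let $A$ be a finite set and let $0\in A$.
Let $\Sigma\subset A^G$ be a subshift of finite type which contains $0^G$ and in which the configurations with finitely many nonzero values are dense (e.g.\ $\Sigma=A^G$).
Let $\tau\colon\Sigma\to\Sigma$ be a cellular automaton.
Then the following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item there is $n\geq1$ such that $\tau^n(x)=0^G$ for all $x\in\Sigma$;
\item $\tau^n(x)\to0^G$ for every $x\in\Sigma$.
\end{enumerate}
\end{theorem}

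\begin{corollary}\label{c:main}
The following groups are nil-rigid:
\begin{enumerate}[\rm (i)]
\item all linear groups, over any field;
\item all residually finite amenable groups;
\item all residually finite hyperbolic groups, the mapping class groups of closed orientable surfaces, and the groups $\Out(F_n)$;
\item all finitely generated groups of subexponential growth.
\end{enumerate}
Over each of these groups, every asymptotically nilpotent cellular automaton on a strongly irreducible subshift of finite type is nilpotent.
\end{corollary}

The groups from \cite{ST} described above are elementary amenable and locally residually finite, so they satisfy the hypothesis of Theorem~\ref{t:main}.
(That paper also treats non-symbolic expansive systems, which we do not.)
Corollary~\ref{c:main} goes beyond this class in three directions.
Item~(i) contains nonamenable groups, among them the Kazhdan groups $\SL_n(\Z)$, $n\geq3$, and the free groups, which were singled out in \cite{ST,Theyssier}.
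Item~(iv) contains amenable groups that are not elementary amenable, such as the Grigorchuk group.
It also contains Nekrashevych's simple groups of intermediate growth \cite{Nek}.
To our knowledge, no finitely generated group without residual finiteness was previously known to be nil-rigid.

The same proof gives a permanence property.

\begin{theorem}\label{t:residual}
Let $G$ be a finitely generated exact group.
Suppose that every finite subset of $G$ maps injectively to some nil-rigid quotient of $G$.
Then $G$ is nil-rigid.
\end{theorem}

We do not settle Salo's question for arbitrary groups.
In particular, our results do not cover simple groups of exponential growth, or the non-exact residually finite groups of \cite{Osajda}.

The proof starts from three ideas of \cite{GR,Salo12,ST}.
The Baire category theorem yields a \emph{blocking pattern}, which eventually keeps a given cell at $0$ whatever happens around it.
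Repeating a pattern periodically produces a configuration that dies.
Finally, nilpotency follows once there are enough finitely supported configurations that die.
In \cite{Salo12,ST} these ideas feed an induction which confines an orbit in one direction at a time.

We replace the induction by a counting argument.
Copies of the blocking pattern are placed along a sparse periodic set $O$ of \emph{obstacles}.
This background dies, and a finite perturbation of it leaves behind a finitely supported configuration whose orbit never touches $O$.
Now a configuration with $m$ nonzero cells carries, roughly, at most a constant times $m$ bits.
If its orbit keeps this size, it must visit many more than $m$ cells, since each cell can be used only finitely often.
So it has too little information to avoid a random set of obstacles.
The Lov\'asz local lemma turns this into a statement about one set $O$ and all configurations (Section~\ref{s:obstacles}).
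Exactness lets us cut a configuration into pieces that are too small to notice the periodicity of $O$ (Section~\ref{s:local}).
The outcome is that the support of a finitely supported orbit avoiding $O$ shrinks exponentially, and so disappears (Section~\ref{s:decay}).
A weighted form of the same estimate shows that the background dies over a quotient of subexponential growth, even an infinite one (Section~\ref{s:background}).

The main results are deduced in Section~\ref{s:proofs}.
Section~\ref{s:counter} discusses the hypotheses on $\Sigma$ and $A$, and Section~\ref{s:general} contains two complements, one of them for algebraic cellular automata.

\section{Preliminaries}

\subsection{Notation}
We write $\N$ for the set of non-negative integers.
Fix $0\in A$.
The \emph{support} of a configuration $x$ is $\supp x\coloneqq\{g : x(g)\neq0\}$, and $x$ is \emph{finite} if its support is finite.
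If configurations $x_i$ have pairwise disjoint supports, then $\sum_i x_i$ is the configuration equal to $x_i$ on $\supp x_i$ and to $0$ elsewhere.
For a function $\phi\geq0$ and a subset $E$ of its domain, we set $\phi(E)\coloneqq\sum_{g\in E}\phi(g)$.
The indicator function of $E$ is $\one_E$, and $\one$ is the constant function $1$.

A group with a finite symmetric generating set is equipped with the left-invariant word metric $d$.
The ball of radius $r$ around the identity is $B(r)$, so that the ball around $g$ is $gB(r)$.
A subset is \emph{$r$-separated} if its distinct points are at distance $>r$.
It is \emph{connected} if it spans a connected subgraph of the Cayley graph.

\subsection{Exactness and growth}\label{s:exact}
We use the following form of property~A, due to Higson and Roe \cite[Lemma~3.5]{HR}.
For finitely generated groups it is equivalent to exactness of the reduced $C^*$-algebra \cite{Ozawa}.

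\begin{definition}\label{d:exact}
A finitely generated group $G$ is \emph{exact} if, for all $r\in\N$ and $\varepsilon>0$, there are $\rho\in\N$ and probability measures $(\xi_g)_{g\in G}$ on $G$ such that $\xi_g$ is supported in $gB(\rho)$ and $\|\xi_g-\xi_h\|_1\leq\varepsilon$ whenever $d(g,h)\leq r$.
\end{definition}

Exactness does not depend on the generating set, passes to finitely generated subgroups, and holds for amenable groups.

A finitely generated group has \emph{subexponential growth} if $|B(r)|^{1/r}\to1$.
In that case $\sum_g e^{-\kappa d(1,g)}<\infty$ for every $\kappa>0$.
This class of groups is closed under finite direct products and finitely generated subgroups.
Hence, if $G$ is residually of subexponential growth, every finite subset of $G$ maps injectively to some quotient of subexponential growth.

\subsection{Standing hypotheses}\label{s:standing}
Until the end of Section~\ref{s:background}, the group $G$ is finitely generated, $\Sigma\subset A^G$ is a subshift of finite type containing $0^G$ in which the finite configurations are dense, and $\tau\colon\Sigma\to\Sigma$ is a cellular automaton such that $\tau^n(x)\to0^G$ for all $x\in\Sigma$.

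Choose a finite symmetric generating set $S\ni1$ of $G$ which is both a memory set of $\tau$ and a defining memory set of $\Sigma$.
Put $\sigma\coloneqq\max(2,|S|)$ and let $\mu\colon A^S\to A$ be a local defining map of $\tau$.
Since $\tau(0^G)=0^G$, the map $\mu$ sends the zero pattern to $0$.

Let $\pi\colon G\to\Gamma$ be a surjective homomorphism, possibly the identity of $G$.
We use the generating set $\pi(S)$ of $\Gamma$, so that $|B(r)|\leq\sigma^r$.
The formula
\[
\tau(x)(q)\coloneqq\mu\bigl(s\mapsto x(q\pi(s))\bigr)\qquad(x\in A^\Gamma,\ q\in\Gamma)
\]
defines a cellular automaton on the full shift $A^\Gamma$, which we again denote by $\tau$.
It satisfies $\tau(x\circ\pi)=\tau(x)\circ\pi$.
The value $\tau^t(x)(g)$ depends only on the restriction of $x$ to $gB(t)$, and it is $0$ if this restriction vanishes.
A configuration $x\in A^\Gamma$ is \emph{mortal} if $\tau^t(x)=0^\Gamma$ for some $t$.

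For $x\in A^\Gamma$, $g\in\Gamma$ and $t\geq1$, we define
\[
k_t(x,g)\coloneqq|\{0\leq s<t : \tau^s(x)(g)\neq0\}|,
\qquad
V_t(x)\coloneqq\bigcup_{0\leq s<t}\supp\tau^s(x).
\]
Thus $k_t(x,g)$ is the number of \emph{visits} to $g$ before time $t$, and $V_t(x)$ is the set of cells visited before time $t$.
We say that the orbit of $x$ \emph{avoids} a set $O$ if $V_t(x)\cap O=\varnothing$ for all $t$.

\begin{lemma}\label{l:sum}
Let $t\geq1$ and let $(x_i)$ be a family in $A^\Gamma$ whose supports are pairwise at distance $>2t$.
Then the following hold:
\begin{enumerate}[\rm (i)]
\item the sets $\bigcup_{s\leq t}\supp\tau^s(x_i)$ are pairwise disjoint, and $\tau^s(\sum_i x_i)=\sum_i\tau^s(x_i)$ for all $s\leq t$;
\item if $\Gamma=G$ and all the $x_i$ lie in $\Sigma$, then $\sum_i x_i\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ball of radius $t$ meets at most one of the supports.
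On such a ball, the sum either vanishes or coincides with one of the $x_i$, while all the others vanish.
Both assertions follow.
\end{proof}

\subsection{Probabilistic tools}
We use two standard results (see \cite{AS}).
The first is Chernoff's bound: a sum $X$ of independent $\{0,1\}$-valued random variables with $\mathbb{E}X=m$ satisfies $\Prob(X\leq m/2)\leq e^{-m/8}$.
The second is the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS}.

\begin{lemma}\label{l:lll}
Let $(E_i)$ be a finite family of events, each determined by a specified subset of a family of independent random variables.
Write $i\sim j$ if $i\neq j$ and the two subsets intersect.
Suppose that there are numbers $z_i\in(0,1)$ such that $\Prob(E_i)\leq z_i\prod_{j\sim i}(1-z_j)$ for all $i$.
Then, with positive probability, none of the $E_i$ occurs.
\end{lemma}

\section{Blocking patterns and mortal configurations}

Asymptotic nilpotency enters our estimates through the next two lemmas.
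The first is the usual construction of a blocking pattern (cf.~\cite{GR,Salo19}).

\begin{lemma}\label{l:block}
There are integers $b,n_0\in\N$ and a configuration $w\in\Sigma$ supported in $B(b)$ with the following property.
If $x\in\Sigma$ coincides with $gw$ on $gB(b)$ for some $g\in G$, then $\tau^t(x)(g)=0$ for all $t\geq n_0$.
\end{lemma}

\begin{proof}
The closed sets $X_n\coloneqq\{x\in\Sigma : \tau^t(x)(1)=0\text{ for all }t\geq n\}$ cover the compact space $\Sigma$.
By Baire's theorem, some $X_{n_0}$ has nonempty interior in $\Sigma$, and this interior contains a finite configuration $w$.
Take $b$ so large that $\supp w\subset B(b)$ and every $x\in\Sigma$ equal to $w$ on $B(b)$ lies in $X_{n_0}$.
This settles the case $g=1$, and the general case follows by equivariance.
\end{proof}

The number of visits to a cell need not be bounded a priori.
The following uniform statement will be enough.

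\begin{lemma}\label{l:visits}
For every $L>0$, there is $J\in\N$ such that
\begin{equation}\label{e:visits}
\sum_{j=0}^J2^{-k_{2^j}(x,g)}\geq4L\qquad\text{for all }x\in\Sigma\text{ and }g\in G.
\end{equation}
\end{lemma}

\begin{proof}
By equivariance, we may take $g=1$.
For each $x\in\Sigma$, the sequence $(k_t(x,1))_{t\geq1}$ is bounded, so the series $\sum_{j\geq0}2^{-k_{2^j}(x,1)}$ diverges.
Its partial sums are continuous in $x$.
The sets on which they exceed $4L$ thus form an increasing open cover of $\Sigma$, and one of them is $\Sigma$ by compactness.
\end{proof}

Our criterion for nilpotency is a variant of \cite[Lemma~2]{Salo12}, whose proof goes back to \cite{GR}.

\begin{lemma}\label{l:criterion}
Suppose that, for some $n\in\N$, every element of $\tau^n(\Sigma)$ is a limit of finite mortal configurations of $\Sigma$.
Then $\tau$ is nilpotent on $\Sigma$.
\end{lemma}

\begin{proof}
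Assume that $\tau$ is not nilpotent.
We claim that, for every $R\in\N$, there are a finite mortal $c\in\Sigma$ vanishing on $B(R)$ and a time $t$ such that $\tau^t(c)(1)\neq0$.
By compactness, there is $\ell$ such that, for every $x\in\Sigma$, some $\tau^s(x)$ with $s\leq\ell$ vanishes on $B(R)$.
The set $\tau^{n+\ell}(\Sigma)$ is $G$-invariant and different from $\{0^G\}$, so some $x\in\tau^n(\Sigma)$ satisfies $\tau^\ell(x)(1)\neq0$.
With $s$ as above, the configuration $x'\coloneqq\tau^s(x)$ lies in $\tau^n(\Sigma)$, vanishes on $B(R)$, and satisfies $\tau^{\ell-s}(x')(1)\neq0$.
The last two conditions are open, which proves the claim.

Put $R_1\coloneqq0$.
Given $R_i$, let $c_i$ and $t_i$ be provided by the claim for $R=R_i$.
Choose $r_i$ and $d_i$ with $\supp c_i\subset B(r_i)$ and $\tau^{d_i}(c_i)=0^G$, and put $R_{i+1}\coloneqq r_i+2d_i$.
Note that $R_i<t_i<d_i<R_{i+1}$.
For $k>i$, the supports of $c_i$ and $c_k$ are at distance $>2d_i$.
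By Lemma~\ref{l:sum}, the configurations $y_i\coloneqq\sum_{k\geq i}c_k$ belong to $\Sigma$ and
\[
\tau^t(y_i)=\tau^t(c_i)+\tau^t(y_{i+1})\qquad\text{for }t\leq d_i.
\]
Taking $t=t_i$ gives $\tau^{t_i}(y_i)(1)\neq0$.
Taking $t=d_i$ shows that $\tau^t(y_i)=\tau^t(y_{i+1})$ for all $t\geq d_i$.
As $t_i>d_k$ for $k<i$, we obtain $\tau^{t_i}(y_1)(1)=\tau^{t_i}(y_i)(1)\neq0$ for every $i$.
This contradicts $\tau^t(y_1)\to0^G$.
\end{proof}

\section{Obstacle sets}\label{s:obstacles}

In this section and the next, $\tau$ acts on arbitrary configurations and its asymptotic nilpotency plays no role.
We construct a sparse set which contains a fixed proportion of every set $V_t(y)$, up to an error controlled by the length of a description of $y$.
The use of the local lemma to avoid all patterns with short descriptions comes from \cite{RU}; for its use in symbolic dynamics over groups, see \cite{ABT}.

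\begin{proposition}\label{p:obstacles}
For every $D\in\N$, there are constants $\delta\in(0,1)$ and $C\geq1$, depending only on $D$, $\sigma$ and $|A|$, with the following property.
Every quotient $Q$ of $G$ contains a $D$-separated subset $\overline O$ such that
\begin{equation}\label{e:obstacles}
\delta\,|V_t(y)|\leq|\overline O\cap V_t(y)|+C\,|U|
\end{equation}
for every nonempty finite connected set $U\subset Q$, every $y\in A^Q$ supported in $U$, and every $t\geq1$.
\end{proposition}

\begin{proof}
Put $p\coloneqq2^{-\sigma^D}$, $\delta\coloneqq p/(2\sigma^{2D})$ and $\beta\coloneqq|A|\sigma^2\geq4$.
Choose $C\geq16\log\beta$ so large that
\begin{equation}\label{e:C}
\sum_{v>C/\delta}2v\,e^{-\delta v/16}\leq\frac{\delta}{16\,\sigma^{2D}}.
\end{equation}

Let $(\eta_q)_{q\in Q}$ be independent fair bits.
Let $\overline O$ be the set of $q\in Q$ such that $\eta_q=1$ and $\eta$ vanishes on $qB(D)\setminus\{q\}$.
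This set is always $D$-separated, and it contains any given point with probability at least $p$.
For a finite set $V\subset Q$, let $E_V$ be the event $|\overline O\cap V|<\delta|V|$.
It is determined by the bits indexed by $VB(D)$.
A maximal $2D$-separated subset $V'$ of $V$ has at least $|V|/\sigma^{2D}$ points, and the events $q\in\overline O$, for $q\in V'$, are independent.
The expectation of $|\overline O\cap V'|$ is at least $2\delta|V|$, so Chernoff's bound gives
\begin{equation}\label{e:chernoff}
\Prob(E_V)\leq e^{-\delta|V|/4}.
\end{equation}

Call $V\subset Q$ a \emph{test set} if $V=V_t(y)$ for some $U,y,t$ as in the statement such that $\delta|V|>C|U|$.
Since \eqref{e:obstacles} is trivial when $\delta|V_t(y)|\leq C|U|$, it suffices to find an outcome in which $E_V$ fails for every test set $V$.

Let us count the test sets of cardinality $v$.
There are none unless $v>C/\delta$.
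After a left translation, we may assume that $1\in U$.
A connected set of cardinality $n$ containing $1$ is the range of a walk of length $2(n-1)$ starting at $1$, obtained by going around a spanning tree.
Hence there are at most $\beta^n$ pairs $(U,y)$ with $1\in U$ and $|U|=n$.
For a fixed $y$, the sets $V_t(y)$ increase with $t$, so at most one of them has cardinality $v$.
Therefore the test sets of cardinality $v$ are translates of at most
\[
\sum_{1\leq n<\delta v/C}\beta^n\leq2\beta^{\delta v/C}\leq2e^{\delta v/16}
\]
sets.
Each of these has at most $v$ translates containing a given point.

Put $z_V\coloneqq e^{-\delta|V|/8}$ for every test set $V$, and note that $z_V\leq e^{-C/8}\leq1/2$.
By the above count and \eqref{e:C}, the sum of $z_W$ over the test sets $W$ containing a given point is at most $\delta/(16\sigma^{2D})$.
If $VB(D)$ and $WB(D)$ intersect, then $W$ meets $VB(2D)$, a set with at most $\sigma^{2D}|V|$ points.
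Thus $\sum_{W\sim V}z_W\leq\delta|V|/16$.
Using \eqref{e:chernoff} and the inequality $1-z\geq e^{-2z}$ for $0\leq z\leq1/2$, we get
\[
z_V\prod_{W\sim V}(1-z_W)\geq e^{-\delta|V|/8}e^{-\delta|V|/8}\geq\Prob(E_V).
\]
By Lemma~\ref{l:lll}, any finitely many of the events $E_V$, with $V$ a test set, can be avoided simultaneously.
Their complements are closed in the compact space $\{0,1\}^Q$, so all of them can be avoided simultaneously.
\end{proof}

The support of $y$ may be scattered, and then $|U|$ is much larger than $|\supp y|$.
We remove this loss by summing over dyadic time scales.
Given $J\in\N$, we put $T\coloneqq2^J$ and define, for $x\in A^\Gamma$ and $\phi\colon\Gamma\to[0,\infty)$,
\[
\Lambda(x,\phi)\coloneqq\sum_{j=0}^J2^{-j}\,\phi(V_{2^j}(x)).
\]

\begin{definition}\label{d:sampled}
Fix $\delta$, $C$ and $J$.
A finite set $K\subset\Gamma$ is \emph{sampled} by $O\subset\Gamma$ if every $y\in A^\Gamma$ supported in $K$ satisfies
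\begin{equation}\label{e:sampled}
\delta\,\Lambda(y,\one)\leq\Lambda(y,\one_O)+6C\,|\supp y|.
\end{equation}
\end{definition}

It is essential that the constant $6C$ does not depend on $J$.

\begin{proposition}\label{p:sampled}
Let $\delta$, $C$, $Q$ and $\overline O$ be as in Proposition~\ref{p:obstacles}, let $\pi\colon G\to Q$ be the quotient map, and let $J,\rho\in\N$.
Then the following hold:
\begin{enumerate}[\rm (i)]
\item every finite subset of $Q$ is sampled by $\overline O$;
\item if $\pi$ is injective on $B(\rho+2T)$, then every subset of a ball of radius $\rho$ in $G$ is sampled by $\pi^{-1}(\overline O)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $y\in A^Q$ be finite and nonzero, and put $Z\coloneqq\supp y$.
In the complete graph on $Z$, give each edge $e=\{g,h\}$ the length $|e|\coloneqq d(g,h)$, and choose a spanning tree of minimal total length.
Below, $e$ ranges over the $|Z|-1$ edges of this tree.

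Fix $j$ and delete from the tree all edges of length $>2^{j+1}$.
Let $Z_1,\dots,Z_k$ be the vertex sets of the resulting components.
They are pairwise at distance $>2^{j+1}$.
Indeed, the tree path between two points in different components contains a deleted edge, and if the points were at distance $\leq2^{j+1}$, we could replace that edge by a shorter one.
Let $y_i$ be equal to $y$ on $Z_i$ and to $0$ elsewhere.
By Lemma~\ref{l:sum}, the set $V_{2^j}(y)$ is the disjoint union of the sets $V_{2^j}(y_i)$.

Replacing each edge of the $i$-th component by a geodesic of $Q$, we obtain a connected set $U_i\supset Z_i$ whose cardinality exceeds the total length of that component by at most $1$.
Apply \eqref{e:obstacles} to each pair $(U_i,y_i)$ and add up:
\[
\delta\,|V_{2^j}(y)|\leq|\overline O\cap V_{2^j}(y)|+C\Bigl(|Z|+\sum_{e\,:\,|e|\leq2^{j+1}}|e|\Bigr).
\]
Now multiply by $2^{-j}$ and sum over $0\leq j\leq J$.
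The terms $|Z|$ contribute at most $2|Z|$.
Each edge $e$ contributes at most
\[
|e|\sum_{j\geq0\,:\,2^{j+1}\geq|e|}2^{-j}\leq4.
\]
This proves \eqref{e:sampled}.

(ii) Let $y\in A^G$ be supported in $uB(\rho)$.
Define $\bar y\in A^Q$ by $\bar y(\pi(g))\coloneqq y(g)$ for $g\in uB(\rho)$, and by $0$ elsewhere.
Since $\pi$ is injective on $uB(\rho+2T)$, we have $y=\bar y\circ\pi$ on this ball.
Hence $\tau^s(y)=\tau^s(\bar y)\circ\pi$ on $uB(\rho+T)$ for all $s\leq T$.
For such $s$, the supports of $\tau^s(y)$ and $\tau^s(\bar y)$ lie in $uB(\rho+T)$ and in its image, respectively.
Therefore $\pi$ maps $V_t(y)$ bijectively onto $V_t(\bar y)$ for $1\leq t\leq T$, and \eqref{e:sampled} for $y$ follows from \eqref{e:sampled} for $\bar y$.
\end{proof}

\section{Localization}\label{s:local}

We now apply \eqref{e:sampled} to truncations of a configuration whose orbit avoids the obstacles.
We keep $\delta$, $C$, $J$ and $T=2^J$ fixed.
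For $\phi\colon\Gamma\to[0,\infty)$ and $z\in\Gamma$, put
\[
\osc(\phi,z)\coloneqq\max_{zB(2T)}\phi-\min_{zB(2T)}\phi.
\]

\begin{lemma}\label{l:local}
Let $O\subset\Gamma$ and let $x\in A^\Gamma$ satisfy $V_T(x)\cap O=\varnothing$.
Let $\phi\colon\Gamma\to[0,\infty)$ be such that, for every $u>0$, the set $K_u\coloneqq\{g : \phi(g)>u\}$ is finite and sampled by $O$.
Then
\begin{equation}\label{e:local}
\delta\,\Lambda(x,\phi)\leq\sum_{z\in\supp x}\bigl(6C\,\phi(z)+4\sigma^T\osc(\phi,z)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $Z\coloneqq\supp x$.
Let $K$ be a finite set sampled by $O$, and let $y$ be equal to $x$ on $K$ and to $0$ elsewhere.
Let $\partial K$ be the set of $z\in\Gamma$ such that $zB(2T)$ meets both $K$ and its complement.
Put $Y\coloneqq(Z\cap\partial K)B(T)$, so that $|Y|\leq\sigma^T|Z\cap\partial K|$.

Let $1\leq t\leq T$.
Suppose that $g$ belongs to exactly one of $V_t(x)$ and $V_t(y)$, and that $gB(T)$ meets $K$.
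Then $x$ and $y$ differ at some point $z\in gB(T)$, which must lie in $Z\setminus K$.
The ball $zB(2T)$ contains $gB(T)$ and so meets $K$.
Hence $z\in Z\cap\partial K$ and $g\in Y$.
Since $gB(T)$ meets $K$ whenever $g\in K\cup V_t(y)$, we deduce that
\[
K\cap V_t(x)\subset V_t(y)\cup Y\qquad\text{and}\qquad O\cap V_t(y)\subset Y.
\]
These inclusions give $\Lambda(x,\one_K)\leq\Lambda(y,\one)+2|Y|$ and $\Lambda(y,\one_O)\leq2|Y|$.
Combining them with \eqref{e:sampled} and $\delta<1$, we find
\[
\delta\,\Lambda(x,\one_K)\leq6C\,|Z\cap K|+4\sigma^T|Z\cap\partial K|.
\]
Take $K=K_u$ and integrate over $u>0$.
This yields \eqref{e:local}, because
\[
\int_0^\infty\one_{K_u}(z)\,du=\phi(z)\qquad\text{and}\qquad\int_0^\infty\one_{\partial K_u}(z)\,du=\osc(\phi,z).\qedhere
\]
\end{proof}

We use the lemma in two ways.
The first is modelled on the proof that property~A implies uniform local amenability \cite[Proposition~3.2]{ULA}.

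\begin{proposition}\label{p:exact}
Suppose that $G$ is exact.
Then there is $\rho\in\N$, depending only on $G$, $S$, $C$ and $J$, with the following property.
If all balls of radius $\rho$ are sampled by $O\subset G$, then every finite $x\in A^G$ with $V_T(x)\cap O=\varnothing$ satisfies
\[
\delta\,\Lambda(x,\one)\leq7C\,|\supp x|.
\]
\end{proposition}

\begin{proof}
Let $\rho$ and $(\xi_g)$ be given by Definition~\ref{d:exact} for $r\coloneqq2T$ and $\varepsilon\coloneqq C/(8\sigma^{3T})$.
For $v\in G$, put $\phi_v(g)\coloneqq\xi_g(v)$.
The function $\phi_v$ is supported in $vB(\rho)$, so Lemma~\ref{l:local} applies to it.
We have $\sum_v\phi_v=\one$ and, for every $z\in G$,
\[
\sum_{v\in G}\osc(\phi_v,z)\leq\sum_{v\in G}\ 2\!\!\sum_{h\in zB(2T)}\!\!|\xi_h(v)-\xi_z(v)|\leq2\sigma^{2T}\varepsilon=\frac{C}{4\sigma^T}.
\]
It remains to sum \eqref{e:local} over $v$.
\end{proof}

\begin{proposition}\label{p:weights}
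There is $\kappa>0$ with the following property.
Suppose that all finite subsets of $\Gamma$ are sampled by $O\subset\Gamma$.
Let $q\in\Gamma$ and put $\omega_q(g)\coloneqq e^{-\kappa d(q,g)}$.
Then every $x\in A^\Gamma$ with $V_T(x)\cap O=\varnothing$ satisfies
\[
\delta\,\Lambda(x,\omega_q)\leq7C\,\omega_q(\supp x).
\]
\end{proposition}

\begin{proof}
The sets $\{\omega_q>u\}$, $u>0$, are finite, and $\osc(\omega_q,z)\leq2\sinh(2T\kappa)\,\omega_q(z)$ for all $z$.
Choose $\kappa>0$ with $8\sigma^T\sinh(2T\kappa)\leq C$ and apply Lemma~\ref{l:local}.
\end{proof}

\section{Exponential decay of supports}\label{s:decay}

Propositions~\ref{p:exact} and~\ref{p:weights} bound the set of visited cells by the size of the initial support.
Since cells are not reused often, such a bound forces the support to shrink.

\begin{proposition}\label{p:decay}
Let $L>0$, let $J$ satisfy \eqref{e:visits}, and put $T\coloneqq2^J$.
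Let $\pi\colon G\to\Gamma$ be a quotient map, let $x\in A^\Gamma$ satisfy $x\circ\pi\in\Sigma$, and let $\omega\colon\Gamma\to[0,\infty)$.
Put $x_t\coloneqq\tau^t(x)$ and $m_t\coloneqq\omega(\supp x_t)$.
Suppose that
\[
m_a<\infty\qquad\text{and}\qquad\Lambda(x_a,\omega)\leq L\,m_a\qquad\text{for all }a\in\N.
\]
Then $m_n\leq2^{1-n/T}(m_0+\dots+m_{T-1})$ for all $n\geq T$.
\end{proposition}

\begin{proof}
For $0\leq j\leq J$ and $t\in\N$, put
\[
e_j(t)\coloneqq\sum_{g\in\supp x_t}\omega(g)\,2^{-k_{2^j}(x_t,g)}.
\]
As $x_t\circ\pi\in\Sigma$, inequality \eqref{e:visits} gives
\begin{equation}\label{e:lower}
\sum_{j=0}^Je_j(t)\geq4L\,m_t.
\end{equation}

Fix $a\in\N$ and $g\in V_{2^j}(x_a)$.
Let $t_1<\dots<t_r$ be the times $t\in[a,a+2^j)$ at which $g\in\supp x_t$.
The interval $[t_i,t_i+2^j)$ contains $t_i,\dots,t_r$, so $k_{2^j}(x_{t_i},g)\geq r-i+1$.
Therefore $\sum_{i=1}^r2^{-k_{2^j}(x_{t_i},g)}\leq1$.
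Multiplying by $\omega(g)$ and summing over $g$, we obtain
\begin{equation}\label{e:upper}
\sum_{t=a}^{a+2^j-1}e_j(t)\leq\omega(V_{2^j}(x_a)).
\end{equation}

Put $\theta\coloneqq2^{1/T}$ and let $n\geq T$.
If $T\leq t\leq n$, then the $2^j$ integers $a$ with $a\leq t<a+2^j$ all lie in $[0,n]$ and satisfy $\theta^a\geq\theta^t/2$.
The hypothesis, \eqref{e:upper} and \eqref{e:lower} thus give
\[
L\sum_{a=0}^n\theta^am_a
\geq\sum_{j=0}^J2^{-j}\sum_{a=0}^n\theta^a\sum_{t=a}^{a+2^j-1}e_j(t)
\geq\frac12\sum_{t=T}^n\theta^t\sum_{j=0}^Je_j(t)
\geq2L\sum_{t=T}^n\theta^tm_t.
\]
The first and last sums are finite, so we may subtract $L\sum_{t=T}^n\theta^tm_t$ from both.
We conclude that
\[
\theta^nm_n\leq\sum_{t=T}^n\theta^tm_t\leq\sum_{t=0}^{T-1}\theta^tm_t\leq2\sum_{t=0}^{T-1}m_t.\qedhere
\]
\end{proof}

\section{Periodic backgrounds}\label{s:background}

We can now reduce the nilpotency of $\tau$ to the mortality of a single configuration over a quotient.

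\begin{theorem}\label{t:background}
Under the hypotheses of Section~\ref{s:standing}, suppose that $G$ is exact.
Then there is $R\in\N$ with the following property.
For every quotient map $\pi\colon G\to Q$ which is injective on $B(R)$, there is $y\in A^Q$ with $y\circ\pi\in\Sigma$ such that:
\begin{enumerate}[\rm (i)]
\item if $Q$ has subexponential growth, then $y$ is mortal;
\item if $y$ is mortal, then $\tau$ is nilpotent on $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose the constants in the following order.
Take $w$, $b$ and $n_0$ from Lemma~\ref{l:block}, and put $D\coloneqq2b+2$.
Take $\delta$ and $C$ from Proposition~\ref{p:obstacles}, and put $L\coloneqq7C/\delta$.
Take $J$ from Lemma~\ref{l:visits}, and put $T\coloneqq2^J$.
Take $\rho$ from Proposition~\ref{p:exact}, and put $R\coloneqq\max(D,\rho+2T)$.
None of these constants depends on $Q$.

Let $\pi\colon G\to Q$ be injective on $B(R)$.
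Let $\overline O\subset Q$ be given by Proposition~\ref{p:obstacles}, and put $O\coloneqq\pi^{-1}(\overline O)$.
Two distinct points of $G$ at distance $\leq D$ have distinct images at distance $\leq D$, so $O$ is $D$-separated.
The balls $oB(b)$, $o\in O$, are therefore pairwise at distance $>2$.
By Lemma~\ref{l:sum}, the \emph{background}
\[
x\coloneqq\sum_{o\in O}ow
\]
belongs to $\Sigma$.
It is fixed by $\ker\pi$, so $x=y\circ\pi$ for some $y\in A^Q$.
Since $x$ coincides with $ow$ on $oB(b)$ for every $o\in O$, Lemma~\ref{l:block} shows that the orbit of $y'\coloneqq\tau^{n_0}(y)$ avoids $\overline O$.

(i) Suppose that $Q$ has subexponential growth.
Let $\kappa$ and the functions $\omega_q$, $q\in Q$, be as in Proposition~\ref{p:weights}.
The total mass $W\coloneqq\omega_q(Q)$ is finite and independent of $q$.
By Propositions~\ref{p:sampled}(i) and~\ref{p:weights}, the hypothesis of Proposition~\ref{p:decay} holds for $y'$ and $\omega_q$.
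Hence
\[
\omega_q(\supp\tau^n(y'))\leq2^{1-n/T}\,TW\qquad\text{for all }n\geq T\text{ and }q\in Q.
\]
Choose $n\geq T$ such that the right-hand side is less than $1$.
As $\omega_q(q)=1$, no $q\in Q$ lies in the support of $\tau^n(y')$.
Thus $y$ is mortal.

(ii) We first observe that \emph{every finite $c\in\Sigma$ whose orbit avoids $O$ is mortal}.
Indeed, by Propositions~\ref{p:sampled}(ii) and~\ref{p:exact}, the hypothesis of Proposition~\ref{p:decay} holds for $\Gamma=G$, the configuration $c$ and the weight $\one$.
Hence the integers $|\supp\tau^n(c)|$ tend to $0$.

Now suppose that $y$ is mortal, so that $\tau^{n_1}(x)=0^G$ for some $n_1$.
Let $z\in\Sigma$ be finite.
For every $r$ with $\supp z\subset B(r)$, put
\[
O_r\coloneqq O\setminus B(r+b+2)\qquad\text{and}\qquad x^{(r)}\coloneqq z+\sum_{o\in O_r}ow.
\]
By Lemma~\ref{l:sum}, we have $x^{(r)}\in\Sigma$.
This configuration differs from $x$ at finitely many cells, so $c^{(r)}\coloneqq\tau^{n_1}(x^{(r)})$ is finite.

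By Lemma~\ref{l:block}, the configuration $\tau^t(x^{(r)})$ vanishes on $O_r$ for all $t\geq n_0$.
By asymptotic nilpotency, it also vanishes on the finite set $O\setminus O_r$ for all large $t$.
Some iterate of $c^{(r)}$ is thus a finite configuration whose orbit avoids $O$.
By the observation above, $c^{(r)}$ is mortal.

As $r\to\infty$, we have $x^{(r)}\to z$ and hence $c^{(r)}\to\tau^{n_1}(z)$.
Since the finite configurations $z$ are dense in $\Sigma$, every element of $\tau^{n_1}(\Sigma)$ is a limit of finite mortal configurations of $\Sigma$.
By Lemma~\ref{l:criterion}, $\tau$ is nilpotent on $\Sigma$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Clearly (a) implies (b).
Assume (b).
Let $H$ be the subgroup generated by a memory set of $\tau$ and a defining memory set of $\Sigma$.
Both $\Sigma$ and $\tau$ split as products, over the cosets $gH$, of copies of a subshift of finite type $\Sigma_H\subset A^H$ and of a cellular automaton $\tau_H$ on $\Sigma_H$ (cf.~\cite[Section~2.5]{CCP}).
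The restriction map $\Sigma\to\Sigma_H$ is continuous and surjective, intertwines $\tau$ and $\tau_H$, and preserves finiteness of configurations.
Hence $H$, $\Sigma_H$ and $\tau_H$ satisfy the hypotheses of Section~\ref{s:standing}.
Moreover, $\tau$ is nilpotent as soon as $\tau_H$ is.
We may therefore assume that $G=H$.

Let $R$ be given by Theorem~\ref{t:background}.
As noted in Section~\ref{s:exact}, the ball $B(R)$ maps injectively to a quotient $Q$ of subexponential growth.
Assertions (i) and (ii) of Theorem~\ref{t:background} show that $\tau$ is nilpotent.
Since $\tau$ fixes $0^G$, condition (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Finitely generated linear groups are residually finite \cite{Malcev} and exact \cite{GHW}.
Amenable groups, and in particular groups of subexponential growth, are exact, and so are hyperbolic groups \cite{Adams}.
Mapping class groups of closed orientable surfaces and the groups $\Out(F_n)$ are residually finite \cite{Grossman} and exact \cite{Ham,BGH}.
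All these properties pass to finitely generated subgroups.
Thus each group in the list satisfies the hypothesis of Theorem~\ref{t:main}, and so it is nil-rigid.

Recall that $\Sigma$ is \emph{strongly irreducible} if there is a finite set $\Delta\subset G$ with the following property: for all $x_1,x_2\in\Sigma$ and all finite sets $F_1,F_2\subset G$ with $F_1\Delta\cap F_2=\varnothing$, some $x\in\Sigma$ coincides with $x_1$ on $F_1$ and with $x_2$ on $F_2$.
By compactness, $F_2$ may be replaced by $G\setminus F_1\Delta$.
If such a $\Sigma$ carries an asymptotically nilpotent automaton with limit $0^G$, we may take $x_2=0^G$.
This shows that the finite configurations are dense in $\Sigma$, so Theorem~\ref{t:main} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:residual}]
Let $\tau\colon A^G\to A^G$ be asymptotically nilpotent, and let $R$ be given by Theorem~\ref{t:background} for $\Sigma=A^G$.
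Choose a quotient map $\pi\colon G\to Q$, injective on $B(R)$, with $Q$ nil-rigid.
Since $\tau^n(y)\circ\pi=\tau^n(y\circ\pi)$ for all $y\in A^Q$, the induced automaton on $A^Q$ is asymptotically nilpotent, and hence nilpotent.
Thus every $y\in A^Q$ is mortal, and $\tau$ is nilpotent by Theorem~\ref{t:background}(ii).
\end{proof}

\section{Counter-examples}\label{s:counter}

The following example, taken from \cite{Salo12}, shows that ``of finite type'' cannot be replaced by ``sofic'' in Theorem~\ref{t:main}.

\begin{example}
Let $\Sigma\subset\{0,1\}^{\Z}$ consist of the configurations with at most one nonzero value.
This subshift is sofic and all its configurations are finite.
The shift map on $\Sigma$ is asymptotically nilpotent.
It is bijective, so it is not nilpotent.
\end{example}

Finiteness of the alphabet is needed over every group.

\begin{example}\label{ex:infinite}
Let $A\coloneqq\N$ and define $\tau\colon A^G\to A^G$ by $\tau(x)(g)\coloneqq\max(x(g)-1,0)$.
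Every orbit converges to $0^G$ in the prodiscrete topology, but $\tau$ is surjective and hence not nilpotent.
\end{example}

Finally, it is not enough to ask that every cell be nonzero only along a set of times of density zero.
T\"orm\"a \cite{Torma} constructed a non-nilpotent cellular automaton with this property on a full shift over $\Z$.

\section{Generalizations}\label{s:general}

In Sections~\ref{s:standing}--\ref{s:background}, the fact that $\Sigma$ is of finite type was used only through Lemma~\ref{l:sum}(ii), and only for sums of finite configurations.
We therefore obtain the following extension, which covers the $0$-gluing subshifts with dense homoclinic points considered in \cite{ST}.

\begin{theorem}
Let $G$ be a finitely generated group which is exact and residually of subexponential growth, and let $A$ be a finite set.
Let $\Sigma\subset A^G$ be a closed $G$-invariant subset containing $0^G$ in which the finite configurations are dense.
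Suppose that there is $r\in\N$ such that $\Sigma$ contains every sum of finite configurations of $\Sigma$ whose supports are pairwise at distance $>r$.
Then every cellular automaton on $\Sigma$ whose orbits all converge to $0^G$ is nilpotent.
\end{theorem}

\begin{proof}
Choose the generating set $S$ in Section~\ref{s:standing} so that it contains a memory set of the automaton and the ball of radius $r$ for the given metric.
Then Lemma~\ref{l:sum}(ii) holds for families of finite configurations, and the rest of the proof is unchanged.
\end{proof}

We end with the algebraic cellular automata studied in \cite{CCP}, whose local defining maps are induced by morphisms of algebraic varieties.
Finite alphabets correspond to varieties of dimension $0$.
For irreducible varieties, in contrast with Example~\ref{ex:infinite}, a short argument works over every group.

\begin{proposition}
Let $G$ be a group and let $V$ be an irreducible algebraic variety over an uncountable algebraically closed field $K$.
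Let $A\coloneqq V(K)$.
Then every algebraic cellular automaton $\tau\colon A^G\to A^G$ which is asymptotically nilpotent for the prodiscrete topology is nilpotent.
\end{proposition}

\begin{proof}
By restriction, we may assume that $G$ is generated by a symmetric memory set $S\ni1$ of $\tau$.
Let $0^G$ be the common limit of the orbits.
The map $x\mapsto\tau^n(x)(1)$ is induced by a morphism $V^{B(n)}\to V$.
If $\tau$ is not nilpotent, then, for $n\leq i$, the condition $\tau^n(x)(1)\neq0$ defines a nonempty open subset of $V^{B(i)}$.
This variety is irreducible, so the intersection $U_i$ of these open sets over $n\leq i$ is nonempty.
The sets $U_i(K)$ form an inverse system under the coordinate projections.
Over an uncountable algebraically closed field, an inverse sequence of nonempty constructible sets and algebraic maps has a nonempty limit \cite[Lemma~3.2]{CCP}.
A point of the limit is a configuration $x$ with $\tau^n(x)(1)\neq0$ for all $n$, which is a contradiction.
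\end{proof}

\end{document}
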